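\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title[Tverberg partitions from colorful intersections]{Tverberg Partitions from Colorful Intersections: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobbins, Holmsen, and Lee proved that among $m$ families of convex sets in $\R^d$ with the colorful intersection property, each of size $n>(\frac dm+1)(k-1)$ with $k$ a prime power, some family has a Tverberg $k$-partition. We show that this follows by applying the topological Tverberg theorem once, to an explicit map into $\R^{d+m-1}$. The argument allows families of different sizes, and it also yields the topological product Tverberg theorem of Holmsen, McCourt, McGinnis, and Zerbib.
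\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $F$ be a finite family of convex sets in $\R^d$, with repeated members allowed. A {\em Tverberg $k$-partition} of $F$ splits it into $k$ nonempty subfamilies whose convex hulls share a point. Here the convex hull of a subfamily means the convex hull of its union. By Tverberg's theorem \cite{tverberg}, more than $(d+1)(k-1)$ nonempty convex sets can always be split in this way.

\medskip

Families $F_1,\dots,F_m$ have the {\em colorful intersection property} if any $m$ sets, one taken from each family, have a common point. For $d+1$ finite families of convex sets in $\R^d$, this forces all members of some family to meet, by the colorful Helly theorem \cite{barany}. Its consequences for fewer families have been studied by Montejano and Karasev \cite{mk} and others; see the survey \cite{bk}. Dobbins, Holmsen, and Lee connected this question to Tverberg partitions.

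\begin{theorem}[Dobbins--Holmsen--Lee \cite{dhl}]\label{thm:dhl}
Let $d\geq m\geq 1$ and let $k$ be a prime power. If $m$ families of convex sets in $\R^d$ have the colorful intersection property and each has $n>(\frac dm+1)(k-1)$ members, then at least one of them has a Tverberg $k$-partition.
\end{theorem}

We know of two earlier proofs. The original one uses Sarkaria's tensor method and hyperplane separation to define an equivariant map on a join of complexes of surjections. It bounds the connectivity of these complexes by Quillen's fiber lemma and discrete Morse theory, and concludes with a theorem of Volovikov \cite{volovikov}. The second, by Holmsen, McCourt, McGinnis, and Zerbib \cite{hmmz}, extends the result to continuous maps. It works in a nerve complex and relies on the same connectivity bound \cite[Lemma 2.1]{dhl}.

\subsection{Main results}
We give a short proof that needs none of these auxiliary complexes. Its starting point is that the size condition in Theorem \ref{thm:dhl} can be written as
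\[mn-1\;\geq\;\big((d+m-1)+1\big)(k-1),\]
which is exactly the hypothesis of the topological Tverberg theorem for maps from a simplex with $mn$ vertices to $\R^{d+m-1}$. It remains to write down the right map. Only the total number of sets matters for this, so we prove a more general statement.

\begin{theorem}\label{thm:main}
Let $d,m\geq 1$ and let $k$ be a prime power. Let $F_1,\dots,F_m$ be nonempty finite families of convex sets in $\R^d$ with the colorful intersection property. If
\[|F_1|+\dots+|F_m|>(d+m)(k-1),\]
then some $F_i$ has a Tverberg $k$-partition.
\end{theorem}

Theorem \ref{thm:dhl} is the case of equal sizes. The case $k=2$, phrased in terms of transversals, is due to Holmsen \cite{holmsen}.

\begin{remark}
Appending coordinates to a map in order to control its Tverberg partitions is the {\em constraint method} of Gromov \cite{gromov} and of Blagojevi\'c, Frick, and Ziegler \cite{bfz}. Our extra coordinates are the total weights of the color classes, which were used in \cite{bfz} to extend a theorem of Sober\'on \cite{soberon}. Choosing one point in each colorful intersection appears in \cite{hmmz}, and multilinear interpolation of points indexed by a grid appears in Simon's work \cite{simon}. What we add is the padding step \eqref{eq:weights}, which lets these ideas combine into a reduction.
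\end{remark}

\begin{remark}
The bound on the total size is sharp, by the product construction of \cite[Remark 1.3]{dhl} with unequal factors. Write $\R^d=\R^{d_1}\times\dots\times\R^{d_m}$, choose $(d_i+1)(k-1)$ points in $\R^{d_i}$ with no Tverberg $k$-partition, and let $F_i$ consist of their preimages under the $i$th projection. These families have the colorful intersection property and $(d+m)(k-1)$ members in all, and none has a Tverberg $k$-partition.
\end{remark}

\begin{remark}
It is conjectured in \cite{dhl} that Theorem \ref{thm:dhl} holds for every $k$. Our argument does not settle this, since the map we use is not affine.
\end{remark}

\subsection{An application to continuous maps}
Let $\Sigma$ be a simplex with vertex set $[n_1]\times\dots\times[n_m]$. For $A\subset[n_i]$, let $\Sigma_i(A)$ be the face spanned by the vertices whose $i$th coordinate lies in $A$. Our proof also gives the following statement, which for $n_1=\dots=n_m$ is the main result of \cite{hmmz}.

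\begin{theorem}\label{thm:product}
Let $k$ be a prime power and $n_1+\dots+n_m>(d+m)(k-1)$. For every continuous map $h:\Sigma\to\R^d$, there are an index $i$ and a partition of $[n_i]$ into nonempty sets $A_1,\dots,A_k$ such that
\[h(\Sigma_i(A_1))\cap\dots\cap h(\Sigma_i(A_k))\neq\emptyset.\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\Delta^N$ be the simplex of nonnegative vectors in $\R^{N+1}$ with coordinate sum $1$. The {\em support} of a vector is the set of positions of its nonzero entries. We use one classical result, due to B\'ar\'any, Shlosman, and Sz\H{u}cs \cite{bss} for primes, and to \"Ozaydin \cite{ozaydin} and Volovikov \cite{volovikov} for prime powers.

\begin{theorem*}[Topological Tverberg theorem]
Let $k$ be a prime power, $D\geq1$, and $N\geq(D+1)(k-1)$. For every continuous map $f:\Delta^N\to\R^D$, there are points $x^1,\dots,x^k\in\Delta^N$ with pairwise disjoint supports such that $f(x^1)=\dots=f(x^k)$.
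\end{theorem*}

\subsection{The weights $w_{ij}$}
Write $F_i=\{C_{i,1},\dots,C_{i,n_i}\}$ and $N=n_1+\dots+n_m-1$. We view a point of $\Delta^N$ as an array $x=(x_{ij})$ with $i\in[m]$ and $j\in[n_i]$, so that there is one row for each family and one entry for each set. Put
\[s_i(x)=\sum_{j=1}^{n_i}x_{ij},\qquad s(x)=\max_{i}s_i(x)\geq\frac1m,\]
and call row $i$ {\em heaviest} if $s_i(x)=s(x)$. Pad every row evenly until its sum is $s(x)$, and then normalize:
\begin{equation}\label{eq:weights}
w_{ij}(x)=\frac{1}{s(x)}\left(x_{ij}+\frac{s(x)-s_i(x)}{n_i}\right).
\end{equation}
These functions are continuous and nonnegative, and $\sum_j w_{ij}(x)=1$ for every $i$. A heaviest row receives no padding, so in such a row $w_{ij}(x)=x_{ij}/s(x)$.

\subsection{The map $g$}
For each $J=(j_1,\dots,j_m)\in[n_1]\times\dots\times[n_m]$, use the colorful intersection property to choose a point $p_J\in C_{1,j_1}\cap\dots\cap C_{m,j_m}$. Define a continuous map $g:\Delta^N\to\R^d$ by
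\[g(x)=\sum_{J}w_{1j_1}(x)\,w_{2j_2}(x)\cdots w_{mj_m}(x)\;p_J.\]

\begin{observation}\label{obs:heavy}
If row $i$ of $x$ is heaviest, then
\[g(x)\in\conv\bigcup_{j\,:\,x_{ij}>0}C_{i,j}.\]
\end{observation}

\begin{proof}
The coefficients of the $p_J$ are nonnegative, and their sum is $\prod_{a=1}^m\sum_j w_{aj}(x)=1$. If the coefficient of $p_J$ is positive, then so is its factor $w_{ij_i}(x)=x_{ij_i}/s(x)$. Thus $p_J$ lies in a set $C_{i,j_i}$ with $x_{ij_i}>0$.
\end{proof}

\subsection{Finishing the proof}
Since $N\geq(d+m)(k-1)$, the topological Tverberg theorem applies to
\begin{equation}\label{eq:f}
f=(g,s_1,\dots,s_{m-1}):\Delta^N\to\R^{d+m-1}.
\end{equation}
It gives points $x^1,\dots,x^k$ with pairwise disjoint supports and the same image under $f$. As $s_m=1-s_1-\dots-s_{m-1}$, these points agree in all $m$ row sums. Hence a single row $i$ is heaviest for all of them. The sets
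\[A_\ell=\{j\in[n_i]:x^\ell_{ij}>0\},\qquad \ell=1,\dots,k,\]
are pairwise disjoint, and they are nonempty because $s_i(x^\ell)\geq 1/m$. By Observation \ref{obs:heavy}, the point $g(x^1)=\dots=g(x^k)$ lies in $\conv\bigcup_{j\in A_\ell}C_{i,j}$ for every $\ell$. Adding any unused indices to $A_1$ gives a Tverberg $k$-partition of $F_i$. \qed

\begin{remark}
To prove Theorem \ref{thm:product}, take $C_{i,j}=\Sigma_i(\{j\})$ and let $p_J$ be the vertex $J$, so that $g$ maps into $\Sigma$. Replace $g$ by $h\circ g$ in \eqref{eq:f} and find $i$ and $A_1,\dots,A_k$ as above. Observation \ref{obs:heavy} gives $g(x^\ell)\in\Sigma_i(A_\ell)$, so the point $h(g(x^1))=\dots=h(g(x^k))$ lies in every $h(\Sigma_i(A_\ell))$.
\end{remark}

\section{Proof of the topological Tverberg theorem}

The proof of Theorem \ref{thm:main} is already complete. To show that it needs no more topology than \cite{dhl} takes from the literature, we recall the standard deleted join proof of the topological Tverberg theorem (see \cite{sarkaria} and \cite[Section 6.4]{matousek}). It uses a special case of the theorem of Volovikov quoted in \cite[Section 2]{dhl}.

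\begin{theorem*}[Volovikov \cite{volovikov}]
Let $G=(\mathbb Z_p)^r$ with $p$ prime and $r\geq 1$. Let $V$ be a real representation of $G$ of dimension $q\geq1$ with no nonzero fixed vector, and let $X$ be a $(q-1)$-connected finite simplicial complex with a free $G$-action. Then every continuous equivariant map $X\to V$ has a zero.
\end{theorem*}

The case $k=1$ is trivial, so let $k=p^r=|G|$. Let $X$ consist of the tuples $(z_\gamma)_{\gamma\in G}$ of nonnegative vectors in $\R^{N+1}$ whose supports are pairwise disjoint and whose entries have total sum $1$. This is the join of $N+1$ copies of the discrete set $G$, so it is $(N-1)$-connected \cite[Proposition 4.4.3]{matousek}. Translation of the indices is a free action of $G$ on $X$. The group acts in the same way on
\[V=\Big\{(v_\gamma)_{\gamma\in G}:v_\gamma\in\R^{D+1},\ \sum_\gamma v_\gamma=0\Big\},\]
which has dimension $(D+1)(k-1)\leq N$ and no nonzero fixed vector.

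For a nonnegative vector $z$ with coordinate sum $t>0$, put $\hat f(z)=(t,\,t f(z/t))$, and put $\hat f(0)=0$. This is continuous because $f$ is bounded. By Volovikov's theorem, the equivariant map
\[X\to V,\qquad (z_\gamma)_\gamma\mapsto\Big(\hat f(z_\gamma)-\frac1k\sum_{\delta\in G}\hat f(z_\delta)\Big)_\gamma\]
has a zero, at which all the $\hat f(z_\gamma)$ coincide. The first coordinate shows that each $z_\gamma$ has sum $1/k$. The other coordinates then show that the $k$ points $kz_\gamma\in\Delta^N$, whose supports are pairwise disjoint, have the same image under $f$. \qed

\end{document}
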